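\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\be}{{\boldsymbol\beta}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\LARGE\bf Spin and statistics from representations of $SU(2n)$:\\[2mm]
selection rules and sharp equidistribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Harrison and Robbins obtained a character formula for the multiplicity with which a representation of $SU(2n)$ supports $n$ particles of given spin and statistics. These multiplicities are shown here to follow the Plancherel distribution for $n\ge5$, uniformly in the representation and the spin, with an error term of optimal exponent $(3n-8)/(3n-5)$. The allowed spins are found in closed form. Bose or fermi statistics is shown to be definite exactly when the construction is unique, and these cases are listed for $n\ge3$. For $n\ge3$, only the completely symmetric representations and their duals obey the physical spin-statistics relation. Equidistribution, with a weaker error term, is extended to plethysms of arbitrary inner shape.
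\end{abstract}

\section{Introduction}

In the treatment of identical particles due to Berry and Robbins \cite{BR}, the spin basis is carried along with the particles, and the statistics is read off from its behaviour under exchange. Harrison and Robbins \cite{HR} (HR in what follows) showed that other irreducible representations $\Gamma^\f$ of $SU(2n)$ may replace the completely symmetric ones of \cite{BR}. The vectors of $\Gamma^\f$ fixed by the torus $T(n)$ of $SU(n)\subset SU(2n)$ carry a representation of the group generated by permutations and spin rotations. Each constituent $Q^{s\lambda}$ describes $n$ particles of spin $s$ whose statistics is the irreducible representation $\lambda$ of $S_n$. The main result of HR is a formula for the multiplicity $\nu(\f,s\lambda)$ of this constituent. The formula is a sum of oscillating terms, and does not show how large $\nu$ is, or when it vanishes.

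Let $d_\lambda$ be the dimension of $\lambda$, and put $Y=\sum_\lambda d_\lambda\,\nu(\f,s\lambda)$. This is an iterated Littlewood-Richardson coefficient. Our main result is that, for $n\ge5$ and all $\f$, $s$ and $\lambda$,
\begin{equation}\label{main}
\Bigl|\nu(\f,s\lambda)-\frac{d_\lambda}{n!}\,Y\Bigr|\le C_n\,Y^{\theta},
\qquad \theta=\frac{3n-8}{3n-5},
\end{equation}
where $C_n$ depends only on $n$. The exponent cannot be lowered, and for $n=3,4$ no exponent below $1$ is valid. We also obtain exact results. We determine when $Y>0$ and, for $n\ge3$, when $Y=1$. We prove that the statistics is purely bose or purely fermi only if $Y=1$, and that for $n\ge4$ parastatistics occurs whenever $Y\ge2$.

The $\nu(\f,s\lambda)$ are plethysm coefficients whose inner shape has two rows; for one row this identification goes back to Gay \cite{Gay}. The closest asymptotic result is due to Kuppel \cite{Kup}. Using an argument of Howe \cite{Howe}, he proved a conjecture of Kahle and Micha{\l}ek \cite{KM}: for a one-row inner shape, $\nu\sim d_\lambda Y/n!$ when a fixed pair of tableaux is dilated, apart from listed exceptions. The estimate \eqref{main} allows two rows, is uniform in the tableaux, and has the optimal rate. The criterion for $Y>0$ is an instance of Horn's problem \cite{Ful}, and its case $s=0$ is a theorem of Smilga \cite{Smi}. Two particles were studied in detail in HR, and constructions with the wrong statistics were first given in \cite{BR2}.

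In Section~\ref{s:spaces} we relate the multiplicities to a space of Hermitian matrices and find the allowed spins. The fixed points of permutations on this space are studied in Section~\ref{s:geom}. The multiplicities are treated in Section~\ref{s:mult}, and Section~\ref{s:disc} contains a discussion. Inner shapes with any number of rows are considered in the Appendix.

Throughout, $\f=(f_1,\dots,f_{2n})$ is a Young tableau (that is, a partition) with $|\f|$ boxes, and
\[
q=|\f|/n,\qquad \be=(\beta_1,\beta_2)=(q/2+s,\;q/2-s),\qquad w=(\f,\be).
\]
We say that $\Gamma^\f$ \emph{supports} the spin $s$ if $Y=Y(w)>0$. Dimensions of varieties are complex dimensions.

\section{Multiplicity spaces and Hermitian matrices}\label{s:spaces}

\subsection{The exchange action}\label{s:exchange}

The $T(n)$-invariant vectors of $\Gamma^\f$ are those of degree $q$ in each factor of $U(2)^n\subset U(2n)$. Hence spin $s$ can occur only if $q$ is an integer and $\be$ is a tableau. Let $W_\be$ be the corresponding irreducible representation of $G=GL(2n)$. Let $M_w$ be the space of highest-weight vectors of weight $\f$ in $W_\be^{\otimes n}$, on which $S_n$ acts by permuting the factors.

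We decompose the polynomials on $2n\times2n$ matrices by the Cauchy identity, first as a whole and then two columns at a time. This identifies $M_w$ with the multiplicity space of $\be\otimes\dots\otimes\be$ in the restriction of $\Gamma^\f$ to $U(2)^n$, block permutations acting as permutations of factors. In HR, the block permutation $\sigma$ is accompanied by $n$ phases with product $\sgn\sigma$, which contribute $(\sgn\sigma)^q$. Therefore
\begin{equation}\label{nu}
\nu(\f,s\lambda)=\frac1{n!}\sum_{\sigma\in S_n}\chi^\lambda(\sigma)(\sgn\sigma)^q\,\Tr(\sigma|M_w),
\qquad Y=\dim M_w .
\end{equation}

Under the Cartan product, $R=\bigoplus_wM_w$ is a finitely generated graded domain with an action of $S_n$. For $Y(w)>0$, put $X_w=\operatorname{Proj}\bigoplus_{\ell\ge0}M_{\ell w}$, an irreducible projective variety.

By the Littlewood-Richardson rule, $Y(w)$ counts the lattice points of a polytope $P(w)$, which is the fibre over $w$ of a linear projection of a fixed rational cone. Thus $\dim P(w)=\dim X_w$. By the saturation theorem \cite{KT,Ful}, $P(w)$ contains a lattice point whenever it is nonempty and $w$ is integral.

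\subsection{The matrix model}

The theorems of Borel-Weil and Kempf-Ness identify $X_w$, equivariantly and semialgebraically, with a space of Hermitian matrices \cite{Knu}. It consists of the tuples $(A_1,\dots,A_n)$, modulo conjugation, in which each $A_i$ has spectrum $(\be,0,\dots,0)$ and $\sum A_i$ has spectrum $\f$. Such tuples exist if and only if $Y(w)>0$ \cite{Ful,KT}. Write $A_i=B_iB_i^\dagger$ with $B_i^\dagger B_i=\operatorname{diag}(\be)$, and form the block matrix $E=(B_i^\dagger B_j)$. Then
\[
X_w=\{E:\ E\text{ has spectrum }\f,\ E_{ii}=\operatorname{diag}(\be)\}/K,
\]
where $K=U(1)^{2n}$ if $s>0$ and $K=U(2)^n$ if $s=0$. We call the $n$ blocks \emph{sites}; $S_n$ permutes them.

Similarly, let $X(\h)$ be the space of $n\times n$ Hermitian matrices with spectrum $\h$ and constant diagonal, modulo $K=U(1)^n$. This is the variety attached to a one-row inner shape, and it is never empty. We say that $E$ \emph{splits} if, up to $K$, it is a direct sum $E^+\oplus E^-$ of two such matrices, with diagonal entries $\beta_1$ and $\beta_2$.

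\subsection{The allowed spins}\label{s:spins}

Put $j_a=(f_a-f_{n+a})/2$ for $1\le a\le n$, and $J=\sum_aj_a$. Define
\begin{align*}
\delta_1&=f_1+\dots+f_n-n\beta_1=J-ns,\\
\delta_2&=f_2+\dots+f_{n+1}-n\beta_2=J-2j_1+ns,\\
\delta_3&=n\beta_1-(f_n+\dots+f_{2n-1})=J-2j_n+ns.
\end{align*}
By Ky Fan's inequality, the trace of $E$ on an $n$-dimensional subspace is at most the sum of its $n$ largest eigenvalues, with equality only if the subspace is invariant. Applied to the span of the spin-up vectors, this gives $\delta_1\ge0$. Next, choose in each site a unit vector orthogonal to a top eigenvector $x$ of $E$. The trace on their span is at least $n\beta_2$, and Ky Fan's inequality on $x^\perp$ gives $\delta_2\ge0$. Replacing $E$ by $-E$ gives $\delta_3\ge0$.

If $\delta_j=0$, the cases of equality show that every $E$ splits. One summand has as its spectrum the $n$ entries of $\f$ displayed in $\delta_j$. We call these entries and the remaining ones the \emph{halves} of $\f$.

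Conversely, suppose all $\delta_j\ge0$. Since $j_a\le j_1+j_n$, the lengths $j_1,\dots,j_n,ns$ satisfy all the polygon inequalities. So there are Hermitian $2\times2$ matrices $E_a$, with eigenvalues $f_a$ and $f_{n+a}$, whose sum is $n\operatorname{diag}(\be)$. Let $\Pi_a$ be the projections onto the Fourier basis of $\mathbb C^n$, whose diagonal entries all equal $1/n$. Then $\sum_a\Pi_a\otimes E_a$ represents a point of $X_w$. We have proved the following.

\begin{theorem}\label{t:spins}
$\Gamma^\f$ supports the spin $s$ if and only if $q$ is an integer, $2s\equiv q\pmod 2$, and
$2\max(j_1,j_n)-J\le ns\le J$.
\end{theorem}

\section{Permutations of the matrix model}\label{s:geom}

In this section $n\ge3$, and $X$ is either $X_w$ or $X(\h)$. The block size is $k=2$ or $k=1$ respectively, and $N=kn$. Put $p=1$ if $k=1$. If $k=2$, put $p=3$ for $s>0$ and $p=4$ for $s=0$. Thus $2pn=\dim U(k)^n+\dim K$.

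We call the distinct eigenvalues of $E$ its \emph{levels}, and denote their multiplicities by $m_i$. Put
\[
F=\sum_{i<j}m_im_j,\qquad d=F-pn+1 .
\]
The manifold of all Hermitian matrices with the given spectrum has real dimension $2F$.

\subsection{General points}\label{s:general}

Let $\mathcal H$ be the algebra of block-diagonal matrices commuting with $E$. Its unitary group is the stabiliser of $E$ in $K$. A maximal family of orthogonal projections in $\mathcal H$ cuts $E$ into \emph{irreducible} summands, which are unique up to equivalence. One conjugacy class of stabilisers occurs on a dense open subset of $X$, and every stabiliser contains a member of this class \cite{SL}. Being unique, the class is invariant under $S_n$.

For $k=1$, the summands of a general $E$ therefore partition the sites in an invariant way. So $E$ is irreducible or scalar.

For $k=2$, regard the summands of a general $E$ as vertices, and each site as an edge joining the summands which it meets. If $s>0$, orient the edge from spin up to spin down. Every permutation of the edges is induced by an automorphism of this graph. Loops at distinct vertices cannot occur, since $E_{ii}$ is diagonal. So the graph is a single vertex, a set of parallel edges, a set of disjoint edges, a star or, if $s=0$, a triangle. This leaves three cases.
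\begin{enumerate}
\item[(i)] The general $E$ is irreducible. Then $\dim X=d$. Indeed, at an irreducible $E$ the map to the diagonal blocks has corank $1$, and $K/U(1)$ acts freely. This also applies to $k=1$.
\item[(ii)] Every $E$ splits. Then $X$ is covered by finitely many maps $X(\h^+)\times X(\h^-)\to X$. They have finite fibres, by uniqueness of the summands, and are injective if $s>0$.
\item[(iii)] $n=3$, $s=0$, and every $E$ is a sum of three $2\times2$ matrices. Then $X$ is finite, and hence a point.
\end{enumerate}

\subsection{When $X_w$ is a point}\label{s:point}

By (i), $X(\h)$ is a point exactly when $\h$ has at least $n-1$ equal entries. If some $\delta_j=0$, it follows that $X_w$ is a point exactly when both halves have this property.

Suppose all $\delta_j>0$. The dimension of $P(w)$ is constant on the relative interior of each face of the cone $\{w:P(w)\neq\emptyset\}$, whose inequalities were found in Section~\ref{s:spins}. We may therefore take $w$ to be general among the rational weights with the same $m_i$ and the same $p$.

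If $s>0$, no $n$ entries of $\f$ then have sum $n\beta_1$, so we are in case (i). If $s=0$, every summand of $E$ has multiplicities proportional to the $m_i$. Case (iii) then requires $\{m_i\}=\{3,3\}$, and case (ii) requires all $m_i$ to be even. In case (ii), $X_w$ is a point only for $\{2n\}$ and $\{2n-2,2\}$, and for these some $\delta_j$ vanishes. Conversely, $\{3,3\}$ with $s=0$ has $d<0$ and odd multiplicities, so it belongs to case (iii).

It remains to solve $d=0$. A positive $F$ is $2n-1$, $4n-4$, $4n-3$, or at least $6n-9$. The solutions are $\{4,2\}$ for $p=3$, and $\{3,2,1\}$ and $\{5,3\}$ for $p=4$, and all belong to case (i). Thus $X_w$ is a point if and only if one of the following holds:
\begin{enumerate}
\item[(a)] some $\delta_j=0$, and each half of $\f$ has at least $n-1$ equal entries;
\item[(b)] all $\delta_j>0$, and either $s>0$ and $\{m_i\}=\{4,2\}$, or $s=0$ and $\{m_i\}$ is $\{3,3\}$, $\{3,2,1\}$ or $\{5,3\}$.
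\end{enumerate}
Case (b) arises only for $n=3,4$.

\subsection{Fixed points}\label{s:fixed}

We shall need a counting inequality. Let $N$ objects be classified by level and by \emph{colour}. Let $F$ be the number of pairs which differ in level, $\Phi$ the number which differ in both, and $N-v$ the size of the largest colour class. Then
\begin{equation}\label{gini}
\Phi\ge vF/N .
\end{equation}
To see this, let class $a$ have size $N_a$ and level distribution $x_a$, and let $x$ be the overall distribution. The function $\phi(x)=\frac12(1-\|x\|^2)$ is strictly concave, so
\[
F-\Phi=\sum_aN_a^2\phi(x_a)\le(N-v)\sum_aN_a\phi(x_a)\le(N-v)N\phi(x)=(1-v/N)F .
\]
If $F>0$, equality requires all classes to have the same size and the same distribution.

A matrix $E$ represents a fixed point of $\sigma$ when it commutes with some $\gamma\in K\sigma$. We colour a joint eigenbasis by the eigenvalues of $\gamma$. Let $\sigma$ have $n-u$ cycles. Let $b$ be the number of cycles on whose sites $\gamma^{l}$ is not scalar, $l$ being the length of the cycle. Put
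\[
c=pu+(p-2)b,\qquad \Psi(\gamma)=(F-\Phi)-(pn-c).
\]
A cycle contributes at most $k$ dimensions to an eigenspace of $\gamma$, and at most one if it is counted by $b$. Hence
\begin{equation}\label{cv}
v\ge ku+b,\qquad c\le pv/k .
\end{equation}

Near $E$, the $\gamma$-fixed part of the isospectral manifold has real dimension $2(F-\Phi)$. The real dimensions of the centralisers of $\gamma$ in $U(k)^n$ and in $K$ add up to $2(pn-c)$. Let $t=\dim\mathcal H^\gamma$. The map to the diagonal blocks is the moment map of the first centraliser, so it has corank $t$ at $E$. The stabiliser of $E$ in the second centraliser also has dimension $t$. Consequently, the matrices with given $\gamma$, $\Phi$ and $t$ fill out a subset of the fixed locus $X^\sigma$ of dimension at most
\begin{equation}\label{piece}
\Psi(\gamma)+t .
\end{equation}
Only finitely many conjugacy classes of stabilisers occur in $K\rtimes S_n$, so finitely many such subsets cover $X^\sigma$. For each stabiliser we are free to choose $\gamma$.

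We now remove the dependence on $t$, assuming $d\ge2$. Let $\Pi_1,\dots,\Pi_t$ be a maximal family of orthogonal projections in $\mathcal H^\gamma$, where $t$ now denotes their number. Put $\gamma_\zeta=\gamma\sum_a\zeta_a\Pi_a$, with phases $\zeta_a$. For general $\zeta$ we have $\dim\mathcal H^{\gamma_\zeta}=t$, and we use this element in \eqref{piece}. For arbitrary $\zeta$,
\[
\Psi(\gamma_\zeta)=\text{const}+\sum_{a<a'}\Psi_{aa'}(\zeta_a/\zeta_{a'}),
\]
where the $\Psi_{aa'}$ are integer-valued functions of finite support. The sum of the values of $\Psi_{aa'}$ is $F_{aa'}-(p-2)b_{aa'}$. Here $F_{aa'}$ counts the pairs of eigenvectors, one from $\Pi_a$ and one from $\Pi_{a'}$, which differ in level, and $b_{aa'}$ counts the sites which meet both.

Divide the projections into two groups, of total ranks $N_1\le N_2$. At most $N_1$ sites meet both groups, and none do if $k=1$. By \eqref{gini}, the sum of $F_{aa'}$ across the division is at least $N_1F/N$. For $k=2$ we have $F/N=p/2+(d-1)/N>p-2$. In either case, then, some $\Psi_{aa'}$ takes a value of at least $1$. Fix the ratio $\zeta_a/\zeta_{a'}$ accordingly, treat $\Pi_a+\Pi_{a'}$ as a single projection, and repeat.

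Each step raises $\Psi$ by at least $1$. After $t-1$ steps we reach a $\gamma'\in K\sigma$ for which \eqref{piece} is at most $\Psi(\gamma')+1=d-\Phi+c$. In case (i), therefore, each of the subsets covering $X^\sigma$ satisfies
\begin{equation}\label{codim}
\operatorname{codim}\ \ge\ \Phi-c\ \ge\ v(d-1)/N ,
\end{equation}
where $\Phi$, $c$ and $v$ refer to $\gamma'$, and we have used \eqref{gini} and \eqref{cv}.

For $k=1$ we may also take $\sigma=1$ and $E$ reducible, and stop after $t-2$ steps. This shows that \eqref{codim} holds for the locus of reducible matrices, with $c=1\le v$.

\subsection{Dimension of the fixed locus}\label{s:dim}

We now prove that
\begin{equation}\label{fix}
\dim X^\sigma\le\theta\dim X\qquad(n\ge5,\ \sigma\ne1).
\end{equation}
We may assume $\dim X>0$. Consider case (i), where we must show that $\operatorname{codim}\ge d/(n-\frac53)$. If a level has multiplicity $N-r$, then $F\le r(N-r)+\binom r2$, that is,
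\begin{equation}\label{dr}
d\le n(kr-p)+1-\tbinom{r+1}2 .
\end{equation}
Hence $kr>p$ for every level. It follows that $F\ge2(N-2)$, and that $F\ge3(N-3)$ if $p=4$. Thus $d\ge2$, and \eqref{codim} applies.

Suppose $v\ge2k$. The codimension is then an integer, and is at least $2(d-1)/n>0$. This suffices for $d\le3$. For $d\ge4$ we have $2(d-1)/n\ge3d/(2n)\ge d/(n-\frac53)$.

Otherwise $(k,v)$ is $(1,1)$, $(2,2)$ or $(2,3)$, and $c\le p+(p-2)(v-k)$. Let $T$ be the set of $v$ eigenvectors outside the largest colour class.

\emph{Suppose $T$ lies in one level}, of multiplicity $N-r$. Then $\Phi=rv$, so the codimension is at least $kr-p$. By \eqref{dr}, it is enough that $\binom{r+1}2-1\ge\frac53(kr-p)$. For $k=1$ this holds because $r\ge2$. For $k=2$ it follows from $(r-3)(3r-8)\ge0$.

\emph{Suppose $T$ meets several levels}, so that $k=2$. Let the two largest of these have multiplicities $m_1$ and $m_2$, and put $r=N-m_1-m_2$. We count the pairs with exactly one member in $T$.
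\begin{itemize}
\item If $v=2$, then $\Phi\ge N+r-2$.
\item If $v=3$ and the third vector lies in one of these two levels, of multiplicity $m$, then $\Phi\ge N+r+(N-m)-4\ge N+r+p-5$.
\item If $v=3$ and it lies in a third level, of multiplicity $m\le N/3$, then $\Phi\ge N+r+(N-m)-6\ge N+r$.
\end{itemize}
In each case $\Phi-c\ge2n+r-3-p$. Also $F\le\frac14(N-r)^2+r(N-r)+\binom r2$. Therefore, for $n\ge5$,
\[
(n-\tfrac53)(\Phi-c)-d\ \ge\ n^2-\tfrac{19}3n+4+\tfrac53p+\tfrac14r^2-\tfrac76r\ \ge\ \tfrac73-\tfrac{49}{36}>0 .
\]
This completes case (i). For $k=1$, the same estimates bound the dimension of the reducible locus by $\theta\dim X$.

In case (ii), it is enough to bound the set of pairs $(E^+,E^-)$ with fixed image by $\theta(\dim X(\h^+)+\dim X(\h^-))$. If $s>0$, or if one factor is a point, both $E^+$ and $E^-$ must be fixed, and the result for $k=1$ applies. Otherwise, uniqueness of the summands leaves three possibilities: both are fixed, both are reducible, or $\sigma E^\pm\cong E^\mp$. The first two have been dealt with. The third occupies at most half the dimension, and $\theta>\frac12$. This proves \eqref{fix}.

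\subsection{Trivial actions}\label{s:trivial}

We also need the following statement for all $n\ge3$:
\begin{equation}\label{triv}
\text{if $S_n$ acts trivially on $X$, then $X$ is a point.}
\end{equation}
Let $\sigma$ be a transposition, and suppose $\dim X>0$. In case (i), a general $E$ has $t=1$, so \eqref{piece} gives $\Phi\le c$. By \eqref{gini} and \eqref{cv}, we must have $d=1$, $c=pv/k$, and equality in \eqref{gini}. As $\gamma^2$ is scalar, there are two colours. Thus $v=N/2$ and all the $m_i$ are even.

For $p=1$ and $p=3$, the bound $c\le p+(p-2)(v-k)$ now forces $n\le2$. For $p=4$, let $\h$ have multiplicities $m_i/2$. Then $\dim X(\h)=1$, and the split matrices give $\dim X\ge2$. This contradicts $d=1$.

In case (ii), one factor, say $X(\h^+)$, has positive dimension. Fix $E^-$. By what has just been shown, a general $E^+$ is irreducible and is not equivalent to $\sigma E^+$. Nor is $\sigma E^+$ equivalent to $E^-$. So $E^+\oplus E^-$ is not fixed.

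\section{Calculation of the multiplicities}\label{s:mult}

\subsection{Preliminaries}\label{s:prelim}

\subsubsection{Channels}

Decomposing the first two factors of $W_\be^{\otimes n}$ gives $M_w=\bigoplus_\g M_w^\g$, where
\[
M_w^\g=\Hom_G(W_\g,W_\be^{\otimes2})\otimes\Hom_G(W_\f,W_\g\otimes W_\be^{\otimes(n-2)}).
\]
We call $\g$ a \emph{channel} of $w$ if $M_w^\g\ne0$. The product of $M_w^\g$ and $M_{w'}^{\g'}$ lies in channels dominated by $\g+\g'$. Since $\g$ is a linear function on $P(w)$, addition of lattice points gives
\begin{equation}\label{add}
\dim M_{w+w'}^{\g+\g'}\ge\dim M_w^\g\quad\text{if $\g'$ is a channel of $w'$.}
\end{equation}

Let $\rho$ be half the sum of the positive roots of $G$, and let $\Omega_{ij}$ be the quadratic Casimir operator of the factors $i$ and $j$. Then $\Omega_{12}$ acts on $M_w^\g$ by $\omega(\g)=\|\g\|^2+2(\g,\rho)$, which increases along the dominance order. On $M_w$ we have $\sum_{i<j}\Omega_{ij}=\omega(\f)+n(n-2)\omega(\be)$. Hence, on any $S_n$-invariant subspace of $M_{\ell w}$, the mean of $\Omega_{12}$ over an orthonormal basis is
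\begin{equation}\label{mean}
A\ell^2+B\ell,\qquad B=4(\be,\rho)-2D\big/\tbinom n2 .
\end{equation}
Here $A$ depends only on $w$, and
\[
D=(n\be-\f,\rho)=\sum_i(i-1)f_i-n\beta_2 .
\]

\subsubsection{A polynomial attached to each state}

Let $e=\sum e_i$ be the sum of the simple raising operators, and let $y$ be the highest-weight vector of $W_\be$. For $\psi\in M_w$, let $\pi_\psi(z_1,\dots,z_n)$ be the coefficient of $y^{\otimes n}$ in
\[
\bigl(\exp(z_1e)\otimes\dots\otimes\exp(z_ne)\bigr)\psi .
\]
This amounts to evaluating $\psi$ on osculating flags of a rational normal curve, a device familiar from Schubert calculus \cite{EH}. The map $\psi\mapsto\pi_\psi$ commutes with $S_n$, and $\pi_\psi$ is homogeneous of degree $D$.

If $\psi\in M_w^\g$, then $\pi_\psi$ is divisible by $(z_1-z_2)^h$, where $h=(2\be-\g,\rho)$. Indeed, the first two operators form the product of $\exp((z_1-z_2)e)\otimes1$ with an element of the diagonal group. That element preserves the copies of $W_\g$, all of whose weights lie at least $h$ steps below $2\be$.

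If $M_w\ne0$, some $\pi_\psi$ is nonzero. We prove this by induction on $n$, using two known results.
\begin{itemize}
\item A highest-weight vector of weight $\f$ in $W_\h\otimes W_\be$ is determined by its term $y_\h\otimes x$, where $y_\h$ is the highest-weight vector of $W_\h$. The possible $x$ are the vectors of weight $\f-\h$ killed by all $e_i^{h_i-h_{i+1}+1}$ \cite{PRV}.
\item In the dual canonical basis of $W_\be$, the $e_i$ have nonnegative matrices, and the kernel of each power of $e_i$ is spanned by basis vectors \cite[Ch.~14]{Lus}.
\end{itemize}
Choose $W_\h\subset W_\be^{\otimes(n-1)}$ such that $\pi_{y_\h}\neq0$ and $W_\f\subset W_\h\otimes W_\be$. We may take $x$ to be a basis vector, so that $e^lx$ is a positive multiple of $y$ for some $l$. The other terms of $\psi$ have lower degree in $z_n$. So the coefficient of $z_n^l$ in $\pi_\psi$ is a nonzero multiple of $\pi_{y_\h}$.

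\subsection{Bose and fermi statistics}\label{s:bose}

Suppose $n\ge3$, $Y>0$, and no parastatistics occurs, so that the alternating group acts trivially on $M_w$. Each $M_w^\g$ is preserved by $(12)$, and hence by $S_n$. We may therefore choose an $S_n$-eigenvector $\psi$, lying in a single channel $\g_0$, with $\pi_\psi\ne0$. We shall show that $\ell\g_0$ is the only channel of $\ell w$, for every $\ell$.

The polynomial $\pi_\psi$ is divisible by $\prod_{i<j}(z_i-z_j)^h$, where $h=(2\be-\g_0,\rho)$. Thus $\binom n2h\le D$, or $2(\g_0,\rho)\ge B$. Since $\omega(\g_0)=A+B$ by \eqref{mean}, we get $\|\g_0\|^2\le A$.

Let $\langle\cdot\rangle$ denote the average over the channels $\g$ of $\ell w$, weighted by dimension. Take a basis of $M_{\ell w}$ adapted to the channels, ordered by increasing $\omega(a\g_0+\g)$, where $a$ is a positive integer. Multiply it by $\psi^a$ and orthonormalise. In each resulting vector, the expectation of $\Omega_{12}$ is at most the corresponding $\omega(a\g_0+\g)$. As $\psi^aM_{\ell w}$ is $S_n$-invariant, \eqref{mean} gives
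\[
\langle\omega(a\g_0+\g)\rangle\ge A(a+\ell)^2+B(a+\ell).
\]
Subtracting $\langle\omega(\g)\rangle=A\ell^2+B\ell$, we find
\[
a^2\bigl(\|\g_0\|^2-A\bigr)+a\bigl(2(\g_0,\rho)-B\bigr)+2a\bigl(\langle(\g_0,\g)\rangle-A\ell\bigr)\ge0 .
\]
Letting $a\to\infty$ shows that $\|\g_0\|^2=A$. Hence $2(\g_0,\rho)=B$ and $\langle(\g_0,\g)\rangle\ge A\ell$. It follows that $\langle\omega(\g-\ell\g_0)\rangle\le0$, that is,
\[
\langle\|\g-\ell\g_0+\rho\|^2\rangle\le\|\rho\|^2 .
\]
So at least two thirds of $M_{\ell w}$ lies in channels for which $\g-\ell\g_0$ belongs to a fixed ball, independent of $\ell$.

Suppose some $\ell_1w$ had a channel $\g_1\ne\ell_1\g_0$. A large multiple $j(\g_1-\ell_1\g_0)$ would translate the ball off itself. Then \eqref{add} would give $\frac23Y(\ell w)\le\frac13Y((\ell+j\ell_1)w)$ for all $\ell$. This is impossible, since $Y(\ell w)$ grows polynomially. The claim follows.

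We have also found that $D=\binom n2h$. Thus $\pi_\psi$ is a multiple of $\prod_{i<j}(z_i-z_j)^h$, and a transposition acts on $\psi$ by $(-1)^h$.

Next we show that $W_{\g_0}$ occurs only once in $W_\be^{\otimes2}$. If $n\ge4$, the algebra $\operatorname{End}_G(W_\be^{\otimes2})$ acts on $M_w$ through the factors $1,2$ and through the factors $3,4$. These actions commute. They also coincide, because $(13)(24)$ is even. So the image of the algebra is commutative, as required.

For $n=3$ we assume in addition that the statistics is definite, so that $(12)$ acts as a scalar. By Littlewood's formula \cite{Lit}, the trace of $(12)$ on $\Hom_G(W_\g,W_\be^{\otimes2})$ is zero or, up to sign, the multiplicity of $\be$ in the product of the two tableaux forming the $2$-quotient of $\g$. As $\be$ has at most two rows, this trace is $0$ or $\pm1$. So the multiplicity is again one. The same formula settles $n=2$, where it shows that the bose and fermi multiplicities differ by at most one.

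A Littlewood-Richardson coefficient equal to one remains so under dilation \cite{KTW}. Hence $(12)$ acts as a scalar on every $M_{\ell w}$, and $S_n$ acts trivially on $X_w$. By \eqref{triv}, $X_w$ is a point, and so $Y=1$. Conversely, $Y=1$ makes the statistics definite. Together with Section~\ref{s:point}, this gives the following.

\begin{theorem}\label{t:bose}
Let $\Gamma^\f$ support the spin $s$. The statistics is purely bose or purely fermi if and only if $Y=1$. If $n\ge4$ and $Y\ge2$, parastatistics occurs. For $n\ge3$, $Y=1$ exactly in cases {\rm(a)} and {\rm(b)} of Section~\ref{s:point}. In these cases $h=D/\binom n2$ is an integer, and the exchange sign is $(-1)^{2s+h}$.
\end{theorem}

\subsection{Estimate of the characters}\label{s:est}

Fix $n\ge5$ and $\sigma\ne1$. We now deduce from \eqref{fix} a bound on $\Tr(\sigma|M_w)$ which is uniform in $w$. All constants in this subsection depend only on $n$.

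\subsubsection{Reduction to the fixed locus}

For a $\sigma$-invariant homogeneous ideal $I\subset R$, let $\chi_I(w)$ be the trace of $\sigma$ on $(R/I)_w$. We claim that $|\chi_I(w)|$ is bounded by a finite linear combination of terms $\dim S_{w-w_0}$. Here each $S$ is a quotient ring of $R$ such that $\sigma$ acts as a scalar on each homogeneous component, and each $w_0$ is a fixed shift.

We use Noetherian induction on $I$. If $x\notin I$ is a homogeneous eigenvector with eigenvalue $\xi$, then
\[
\chi_I(w)=\xi\,\chi_{(I:x)}(w-\deg x)+\chi_{I+(x)}(w).
\]
If $(I:x)\ne I$ for some such $x$, the claim follows. Otherwise, either $R/I$ is itself a ring of the required kind, or there are such eigenvectors $x,x'$ of equal degree with $\xi\ne\xi'$. In the latter case the two identities give $(\xi'-\xi)\chi_I=\xi'\chi_{I+(x)}-\xi\chi_{I+(x')}$, and the claim follows again.

Each $S$ has a basis which is a finite union of sets, each consisting of a fixed monomial times all monomials in some algebraically independent homogeneous elements $x_1,\dots,x_l$. (This is a Stanley decomposition \cite{SW}.) For such a set, define the polytope
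\[
P'(w)=\Bigl\{a\in\mathbb R_{\ge0}^l:\ \sum a_i\deg x_i=w\Bigr\}.
\]
Since $\operatorname{Proj}\bigoplus_\ell S_{\ell w}$ lies in $X_w^\sigma$, \eqref{fix} shows that
\begin{equation}\label{PP}
\dim P'(w)\le\theta\dim P(w)
\end{equation}
for every integral $w$ with $P'(w)\ne\emptyset$. It remains to bound the number of lattice points of $P'(w-w_0)$ by $C\,Y(w)^\theta$, whenever $Y(w)>0$.

\subsubsection{Counting lattice points}

Let $V(\cdot)$ denote the volume of the unit neighbourhood of a polytope in its ambient space. There is a finite rational simplicial fan on whose cones $P$, and $P'$ where it is nonempty, are linear with respect to Minkowski addition \cite{BS}. We scale the generators $w_i$ of its rays so that the $P(w_i)$ are lattice polytopes.

On one cone, write $w=\sum_{i=1}^ra_iw_i$, ordered so that $a_1\ge\dots\ge a_r\ge a_{r+1}=0$. Put $D_i=\dim P(w_1+\dots+w_i)$ and $D_0=0$. Choose $D_i-D_{i-1}$ edges of each $P(w_i)$ so that all the chosen edges are independent, and extend them to a basis. The unit neighbourhood of $P(w)$ contains, and is contained in, boxes in this basis. Their sides are comparable to $1+a_i$ along the edges chosen from $P(w_i)$, and to $1$ in the other directions. Therefore
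\begin{equation}\label{vol}
V(P(w))\asymp\prod_i(1+a_i)^{D_i-D_{i-1}}=\prod_i\Bigl(\frac{1+a_i}{1+a_{i+1}}\Bigr)^{D_i}.
\end{equation}
The same formula holds for $P'$, with its own dimensions. All the ratios in \eqref{vol} are at least $1$, so \eqref{PP} yields $V(P'(w))\le C\,V(P(w))^\theta$.

If $w$ is integral, saturation provides a lattice point in $P(w-\sum\lfloor a_i\rfloor w_i)$. Adding the lattice points of the chosen edges, dilated by $\lfloor a_i\rfloor$, gives $V(P(w))\le C\,Y(w)$.

Finally, $P$ is piecewise linear, so $P(w-w_0)$ lies within a bounded distance of $P(w)$ when both are nonempty. Hence $V(P(w-w_0))\le C\,V(P(w))$. The number of lattice points of $P'(w-w_0)$ is at most $C\,V(P'(w-w_0))$, and so at most $C\,Y(w)^\theta$. Thus $|\Tr(\sigma|M_w)|\le C\,Y^\theta$. Substituting in \eqref{nu}, we obtain our main result.

\begin{theorem}\label{t:main}
For $n\ge5$ there is a constant $C_n$ such that, for all $\f$, $s$ and $\lambda$,
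\[
\Bigl|\nu(\f,s\lambda)-\frac{d_\lambda}{n!}\,Y\Bigr|\le C_n\,Y^{(3n-8)/(3n-5)} .
\]
In particular, every statistics occurs once $Y$ exceeds a bound depending only on $n$.
\end{theorem}

\subsection{Examples}

\subsubsection{Sharpness}

Take $\be=(2\ell,\ell)$ and tableaux $\f$ of at most three rows. We may then compute $M_w$ with $GL(3)$ in place of $G$, and $W_\be$ has dimension $(\ell+1)^3$. The trace of $(12)$ on $W_\be^{\otimes n}$ is $(\ell+1)^{3n-3}$. There are $O(\ell^2)$ tableaux $\f$, each of dimension $O(\ell^3)$. So for some $\f$ the trace of $(12)$ on $M_w$ is at least a positive constant times $\ell^{3n-8}$.

On the other hand, $Y$ is a sum over $n-2$ intermediate tableaux, with $O(\ell^2)$ choices each, of products of $n-1$ coefficients of size $O(\ell)$. Hence $Y=O(\ell^{3n-5})$. We thus have $Y\to\infty$, with $\Tr((12)|M_w)$ at least a positive constant times $Y^\theta$. This trace equals $\pm\sum_\lambda(\nu-d_\lambda Y/n!)\chi^\lambda((12))$, so the exponent in Theorem~\ref{t:main} is optimal.

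For $n=3$, take $\f=(3\ell,3\ell,3\ell)$ and $\be=(2\ell,\ell)$. Then $Y=\ell+1$, and $M_w$ is spanned by the monomials of degree $\ell$ in the invariants $\Tr(xyz)$ and $\Tr(xzy)$ of three traceless $3\times3$ matrices. These are cyclically symmetric, so no parastatistics occurs.

For $n=4$, take $\f=(2\ell,2\ell)$ and $\be=(\ell,0)$. Again $Y=\ell+1$, and $M_w$ is spanned by the monomials in the products of determinants $[12][34]$ and $[13][24]$. Double transpositions act trivially, so the three-dimensional statistics are absent. The conditions $n\ge4$ in Theorem~\ref{t:bose} and $n\ge5$ in Theorem~\ref{t:main} are therefore necessary.

\subsubsection{Representations which obey a spin-statistics relation}

Let $n\ge3$, and suppose $\Gamma^\f$ supports some spin and has $Y=1$ for every spin it supports. Lowering $s$ by one changes $h$ by $-2/(n-1)$. For $n\ge4$ this is not an integer, and for $n=3$ it changes the parity of $h$. So if $n\ge4$, or if the statistics is always the physical one, only one spin is supported. By Theorem~\ref{t:spins}, this means that $\delta_1<n$, and that $\delta_2<n$, $\delta_3<n$ or $s<1$. We may take $f_{2n}=0$. We may also pass to the dual representation, which interchanges $\delta_2$ and $\delta_3$ and preserves $\nu$.

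Case (b) cannot arise. The tableau $(a,a)$ for $n=3$ supports both $s=0$ and $s=1$. If $s=0$ is the only spin, then $J<n$, which forces $f_n=f_{n+1}=q/2$. The conditions $\delta_2,\delta_3>0$ then give $f_2>q/2>f_{2n-1}$, which excludes the listed multiplicities.

So some $\delta_j=0$. Up to duality, we then have $\delta_1\delta_2=0$ and $\delta_1+\delta_2<n$. This is immediate unless $\delta_1=0$ and $s\le\frac12$. In that case it follows from $\delta_1+\delta_2=2(J-j_1)$ and $J\le n/2$, since $j_1$ and $j_n$ both vanish only if $J=0$. Now
\[
\delta_1+\delta_2=\sum_{i\le n}(i-1)(f_i-f_{i+1})+\sum_{n<i<2n}(2n-i)(f_i-f_{i+1}).
\]
By (a), each half has $n-1$ equal entries. Its sum is divisible by $n$, so its entries are congruent modulo $n$. Any gap $f_i-f_{i+1}$ within a half must therefore vanish if $i\ge2$. Apart from $i=1$, this leaves only the gap at $i=n$ (if $\delta_1=0$) or at $i=n+1$ (if $\delta_2=0$), and that gap is at most $1$. Hence $\f$ is one of
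\begin{equation}\label{hooks}
(2ns),\qquad (2ns-n+1,\,1^{n-1})\ \ (s>0),\qquad (2ns+n,\,1^n).
\end{equation}
By Theorems~\ref{t:spins} and~\ref{t:bose}, each of these supports only the spin $s$, with $Y=1$ and with $h=0,1,1$ respectively. We conclude as follows.

\begin{theorem}\label{t:unique}
Let $n\ge3$, and let $\Gamma^\f$ support some spin. All its constructions obey the physical spin-statistics relation if and only if $\Gamma^\f$ or its dual is completely symmetric. For $n\ge4$, it assigns a definite bose or fermi statistics to each spin it supports if and only if $\Gamma^\f$ or its dual appears in \eqref{hooks}. The two families of hooks give the wrong statistics for every $s$.
\end{theorem}

\section{Discussion}\label{s:disc}

For $n\ge4$ there are just two possibilities for a supported spin. Either the construction is unique, and its statistics is given by Theorem~\ref{t:bose}, or parastatistics is present. For $n\ge5$, the statistics approaches the Plancherel distribution as $Y$ grows, regardless of how $\f$ and $s$ vary. The slowest approach is realised by tableaux of three rows.

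HR suggested that the completely symmetric representations may be the only systematic way of assigning a representation to each spin. Theorem~\ref{t:unique} shows that they are, up to duality, the only ones to give the physical relation when $n\ge3$. However, the hooks $(2ns+n,1^n)$ provide an equally systematic assignment with the opposite relation, so that definiteness alone does not select the physical one.

Some questions remain open. We have not classified the cases in which a single \emph{para}statistics occurs; for $n\ge5$, Theorem~\ref{t:main} shows only that $Y$ is then bounded in terms of $n$. The constant $C_n$ has not been made explicit. Nor have we obtained a cancellation-free rule for the individual multiplicities.

\appendix
\section{Arbitrary inner shapes}

If spin is replaced by an internal symmetry $SU(k)$, and $SU(2n)$ by $SU(kn)$, then $\be$ becomes any tableau of at most $k$ rows. The multiplicity $a^\f_{\lambda\be}$ of $\lambda$ in $M_w$ is the coefficient of $s_\f$ in the plethysm $s_\lambda[s_\be]$. For $n\ge4$, Sections~\ref{s:prelim} and~\ref{s:bose} used the restriction to two rows only through \eqref{triv} (and the explicit value of $D$). We now prove \eqref{triv} in general, for $n\ge3$, using Kac's reduction to the fundamental region \cite{Kac}.

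The variety $X_w$ is a moduli space of semistable representations of a star-shaped quiver, with $n$ equal arms for $\be$ and a last arm for $\f$ \cite{King,DW}. Its points are direct sums of stable representations. Let $\mathfrak q$ denote the Tits form.

Suppose $\dim X_w>0$ and $S_n$ acts trivially. Some stable summand $Z$ then moves in a family of positive dimension, so its dimension vector $\alpha$ is a Schur root with $\mathfrak q(\alpha)\le0$. Vary $Z$ while fixing the other summands. By uniqueness of the summands, a general $Z$ is isomorphic to each of its permutations. In particular $\alpha$ is symmetric.

Normalise the isomorphism for $(12)$ to be an involution, and take its eigenspaces. This turns $Z$ into an indecomposable representation of a tree with two centres. Each centre carries a copy of the arms $3,\dots,n+1$, and a single copy of the first arm is joined to both. Let $\tilde\alpha$ be the new dimension vector and $\tilde{\mathfrak q}$ the new Tits form. These representations have only scalar endomorphisms, and so depend on $1-\tilde{\mathfrak q}(\tilde\alpha)$ parameters. Since they account for the general $Z$, some $\tilde\alpha$ satisfies $\tilde{\mathfrak q}(\tilde\alpha)\le\mathfrak q(\alpha)$. It is therefore an imaginary root.

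Consider the reflections at the centre, at a vertex of the last arm, and simultaneously at corresponding vertices of the $n$ equal arms. They lift to the Weyl group of the tree. They preserve both forms, the divisibility of $\alpha$, and the positivity of imaginary roots. Using them to minimise the height of $\alpha$, we may assume that $\alpha$ lies in the fundamental region.

Let $r=r_++r_-$ be the dimension at the centre, $r_\pm$ being the dimensions at the two new centres. Then $r>0$, since a single arm supports no imaginary root. The successive differences of dimension along any arm are nonnegative, for both $\alpha$ and $\tilde\alpha$, because reflections permute them and the last is itself a dimension. On arm $i$, we regard these differences as classifying $r$ objects by level, and by the colour $\pm$ if $i\ge3$. Define $F_i$ and $\Phi_i$ as in Section~\ref{s:fixed}.

Let $r_i$ be the dimension next to the centre. In the fundamental region, the largest level has size $r-r_i$, and $\sum_{i=1}^{n+1}r_i\ge2r$. In particular $r_1=r_2>0$. We have
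\[
F_1\ge\tfrac12rr_1\ge 2r_1r_+r_-/r,\qquad \Phi_i\ge r_ir_+r_-/r\quad(i\ge3),
\]
the second by \eqref{gini} with levels and colours interchanged. Direct calculation gives $\mathfrak q(\alpha)=r^2-\sum_iF_i$, and
\[
0\ \ge\ \tilde{\mathfrak q}(\tilde\alpha)-\mathfrak q(\alpha)=F_1+\sum_{i\ge3}\Phi_i-2r_+r_-\ \ge\ \frac{r_+r_-}r\Bigl(\sum_ir_i-2r\Bigr)\ \ge\ 0 .
\]
So equality holds throughout. Then $r_+=r_-$ and $\sum r_i=2r$. On each arm $i\ge3$, the nonempty levels have equal size and are divided equally between the colours. As $n\ge3$, the same sizes occur on arms $1$ and $2$. Thus $\alpha$ is divisible by $2$, and $\mathfrak q(\alpha)=r^2-\frac12r\sum r_i=0$. But an isotropic Schur root is indivisible \cite{Kac,Sch}. This contradiction proves \eqref{triv}.

The argument of Section~\ref{s:bose} now applies for $n\ge4$. Suppose $n\ge5$, and that some $\sigma\ne1$ acts trivially on $X_w$. Then so does the alternating group, which therefore acts by scalars, and so trivially, on every $M_{\ell w}$. Hence $X_w$ is a point. Since $\dim X_w\le\binom{kn}2$, it follows that \eqref{fix} holds with $\theta=1-1/\binom{kn}2$. Section~\ref{s:est} then applies unchanged.

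\begin{theorem}
Let $\be$ have at most $k$ rows, and let $Y$ be the coefficient of $s_\f$ in $s_\be^{\,n}$. If $n\ge4$ and $Y\ge2$, then $a^\f_{\lambda\be}>0$ for some $\lambda$ other than $(n)$ and $(1^n)$. If $n\ge5$, then for all $\f$, $\be$ and $\lambda$,
\[
\Bigl|a^\f_{\lambda\be}-\frac{d_\lambda}{n!}\,Y\Bigr|\le C_{n,k}\,Y^{1-1/\binom{kn}2}.
\]
\end{theorem}

This exponent is not claimed to be optimal.

\end{document}
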